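\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\hc}{\hat{c}}
\newcommand{\pT}{\textup{(T)}}
\newcommand{\pH}{\textup{(H)}}

\title[Hodge--Gromov--Witten theory of complete intersections]{Hodge--Gromov--Witten theory of toric complete intersections}
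\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the all-genus Hodge--Gromov--Witten theory of every smooth complete intersection in a smooth projective toric Deligne--Mumford stack, and in particular of every smooth hypersurface in a weighted projective space. There is no condition on the weights, the degrees or the equations. By localization and degeneration, we reduce this theory to degree zero classes, finite quotients of quadrics and the cubic threefold. We deduce that all its classes with ambient insertions are tautological in cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Torus localization computes the Gromov--Witten theory of a toric Deligne--Mumford (DM) stack in every genus; see \cite{GP,Liu}. For a hypersurface, one looks for a quantum Lefschetz principle, that is, a way to recover its theory from toric data. The classical principle is confined to genus zero and to convex line bundles, and it can fail for an ample line bundle on an orbifold; see \cite{CGI}. Genus zero is now understood without convexity; see \cite{Gue,Wang,JSZ}.

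In higher genus, Gu\'er\'e \cite{Gue} showed that the problem simplifies when the virtual cycle is multiplied by the top Chern class $\lambda_g$ of the Hodge bundle. He computed the resulting Hodge--Gromov--Witten classes for the weighted projective hypersurfaces that can be defined by one chain or one loop polynomial, and deduced that they are tautological. His method uses a one-parameter family with a smooth total space and a torus action. For a sum of $r$ chains and loops, the family has $r$ parameters and produces the factor $\lambda_g^r$, which is zero when $r\geq2$ and $g\geq1$. Hypersurfaces with no invertible equation are outside its scope.

Without the Hodge class, Arg\"uz--Bousseau--Pandharipande--Zvonkine \cite{ABPZ} treat complete intersections in ordinary projective space. Maulik--Ranganathan \cite{MR} treat complete intersections in toric varieties whose Newton polytopes have regular unimodular triangulations. A lattice polytope of dimension at least three need not have such a triangulation, and in high dimension the simplices that cannot be subdivided are not classified.

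In this paper, we remove all of these conditions from Hodge--Gromov--Witten theory. Let $X$ be any smooth complete intersection in a smooth projective toric DM stack. We prove the following:
\begin{itemize}
\item in every genus, the Hodge--Gromov--Witten classes of $X$ with ambient insertions are tautological in cohomology; see Theorem~\ref{main};
\item an explicit recursion expresses them through degree zero classes and the classes of certain complete intersections of central charge less than two; see Theorems~\ref{HQL} and~\ref{main};
\item for the latter, the Hodge class is unnecessary, and their whole theory reduces to that of points, finite quotients of quadrics and the cubic threefold; see Theorem~\ref{smallT} and Corollary~\ref{smallci}.
\end{itemize}
We also remove the Hodge class for several families of hypersurfaces; see Theorem~\ref{noHodge}.

The method is as follows. Master spaces show that the question depends only on a lattice polytope $\Delta$, to which we attach a number $\hc(\Delta)$, its central charge. On a smooth hypersurface with Newton polytope $\Delta$, localization disposes of a curve class $\beta$ if it is negative on some toric divisor, or if its degree exceeds $2g-2$. When $\hc(\Delta)\geq2$, every other class has virtual dimension less than $g$, so it is killed by $\lambda_g$. When $\hc(\Delta)<2$, we find a complete intersection attached to $\Delta$ that degenerates into very special simplices, and we classify these.

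\subsubsection*{A note on what is not proved}
We work in cohomology, whereas \cite{Gue} gives a closed formula in the Chow ring for chains and loops. The case $\hc<2$ uses a theorem of \cite{MR} whose proof is only partly constructive, so we do not claim an algorithm for that step. Finally, one expects all Gromov--Witten classes of $X$ to be tautological, with no Hodge class, and we do not prove this in general. The threshold $\hc\geq2$ would become $\hc\geq3$, and graphs with cycles would bring in non-ambient insertions.

\subsubsection*{Related works}
The master space giving the bound $2g-2$ is due to Fan--Lee \cite{FL}. The idea of twisting a master space by a large ample line bundle is due to Fan \cite{Fan}. Numerical forms of the blow-up statements in Section~\ref{secmaster} are known; see \cite{MP,HLR,Fan,CDW}. Our central charge is a normalization of the Fine $\QQ$-codegree studied in \cite{GH,Bat}. The principle that a large codegree forces a Cayley structure comes from polyhedral adjunction theory; see \cite{DHNP,GH}.

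\section{Hodge--Gromov--Witten classes and master spaces}\label{secmaster}

In this section, we give general rules for passing tautological classes from one target to another.

\subsubsection*{Conventions}
We work over $\CC$, and (co)homology has rational coefficients. A \emph{space} is a smooth DM stack with projective coarse space which is the quotient of a smooth variety by a diagonalizable group. It may be disconnected or empty. We write $IX$ for the inertia stack of $X$, and we use the Gromov--Witten theory of \cite{AGV}.

Each space comes as a fiber of a smooth projective family over a Zariski open subset $U$ of a space of coefficients. All substacks, bundles, morphisms and group actions are defined over $U$. A class is \emph{invariant} if it is fixed by $\pi_1(U)$; shrinking $U$ does not affect this notion. We use Deligne's theorems \cite{Del} that the monodromy representation is semisimple, and that the invariant classes are the restrictions of classes on a smooth compactification of the total space.

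\subsection{Tautological classes}

For $2g-2+n>0$ and $\gamma_i\in H^*(IX)$, the Gromov--Witten classes of $X$ are the push-forwards to $\Mbar_{g,n}$ of
\[
\prod_{i=1}^n\psi_i^{d_i}\,\ev_i^*(\gamma_i)\cap\big[\Mbar_{g,n}(X,\beta)\big]^{\vir}.
\]
Their products with $\lambda_g$ are the Hodge--Gromov--Witten classes.

\begin{dfn}
We consider two properties of a space.
\begin{itemize}
\item[\pT] All Gromov--Witten classes, with arbitrary insertions, are tautological.
\item[\pH] All Hodge--Gromov--Witten classes with invariant insertions are tautological.
\end{itemize}
To treat both at once, we call \emph{admissible} all classes in case \pT, and the invariant classes in case \pH. A curve class is a linear form on the admissible part of $H^2(X)$, and we sum over all stable maps inducing this form. We write $\Omega^X_{g,\beta}$ for a Gromov--Witten class with admissible insertions, multiplied by $\lambda_g$ in case \pH.

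We say that $X$ is \emph{good in class $\beta$} if all the $\Omega^X_{g,\beta}$ are tautological, for all $g$ and $n$. It is \emph{good up to $\beta$} if it is good in every class $\beta'$ with $\beta-\beta'$ effective or zero, and \emph{good} if it is good in every class.
\end{dfn}

Statements about good spaces hold for each of the two properties. Clearly \pT{} implies \pH. By the dilaton equation, we may always assume $n\geq1$.

\begin{lem}\label{glue}
Consider a class on $\Mbar_{g,n}$ obtained by gluing finitely many pieces along diagonals of inertia stacks and then stabilizing. Assume that each piece is either an admissible tensor, placed on an unstable rational curve, or the virtual class of a space that is good in the relevant curve class, multiplied by $\psi$-classes and admissible insertions. Then this class, multiplied by $\lambda_g$ in case \pH, is tautological.
\end{lem}

\begin{proof}
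Tautological classes are preserved by gluing and forgetful push-forwards. In case \pT, it is therefore enough to take the K\"unneth decomposition of each diagonal.

In case \pH, the class $\lambda_g$ vanishes unless the gluing graph is a tree, and then it is the product of the Hodge classes of the pieces. Cut the tree at a node mapping to a space $F$. One of the two halves defines an invariant element of $H^*(\prod_v\Mbar_{g_v,n_v})\otimes H^*(IF)$. Monodromy acts trivially on the first factor, so this element only involves invariant classes of $IF$. By semisimplicity, the invariant part of $H^*(IF)$ is an orthogonal direct summand. We can thus replace the diagonal by its component in the tensor square of this summand. After doing so at each node, all insertions are invariant.
\end{proof}

We denote by $\pi$ and $f$ the universal curve and the universal map.

\begin{lem}\label{standard}
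Let $X$ be a space.
\begin{enumerate}
\item In case \pT, goodness up to $\beta$ can be tested on classes without descendants.
\item Let $S$ be a finite set of curve classes, and fix $g$ and $n$. If $\sum_{\beta\in S}\Omega^X_{g,\beta}$ is tautological for all insertions at no more than $n+|S|$ markings, then so is each $\Omega^X_{g,\beta}$ with $\beta\in S$ and $n$ markings.
\item If $X$ is good up to $\beta$, then $\Omega^X_{g,\beta}$ remains tautological after inserting a polynomial in the classes $\mathrm{ch}_k(R\pi_*f^*V)$, for vector bundles $V$ on $X$.
\item The space $X$ is good in class $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the usual comparison of descendants with the $\psi$-classes of $\Mbar_{g,n}$. For (2), choose an admissible $D\in H^2(X)$ taking distinct values on $S$. The divisor equation shows, by induction on $k<|S|$, that $\sum_\beta(D\cdot\beta)^k\Omega^X_{g,\beta}$ is tautological with at most $n+|S|-k$ markings. We then invert a Vandermonde matrix.

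For (3), the Grothendieck--Riemann--Roch formula of \cite{Tse} writes $\mathrm{ch}_k(R\pi_*f^*V)$ in terms of descendants at one additional marking, at the given markings and at the nodes. We apply it repeatedly and use Lemma~\ref{glue}.

For (4), write $X=[\widetilde X/K]$ with $K$ diagonalizable. A stable map of degree zero is given by a finite subgroup $G\subset K$, a connected $G$-cover of the curve and a point of $X_G=[\widetilde X^G/K]$. The corresponding part of the moduli space is smooth. Up to generic stabilizers, it is the product of $X_G$ with the locus of connected covers in $\Mbar_{g,n}(BG)$, and the insertions come from $X_G$. The obstruction bundle is a sum of exterior products of bundles on $X_G$ with duals of Hurwitz--Hodge bundles. By Grothendieck--Riemann--Roch, the Chern classes of the latter are combinations of components of boundary strata, decorated with $\psi$- and $\kappa$-classes. Each such component is finite over a boundary stratum of $\Mbar_{g,n}$ of the same dimension, so the push-forward is tautological.
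\end{proof}

\subsection{Master spaces}

Let $\CC^*$ act on a space $W$, with equivariant parameter $t$; we allow rational weights. A fixed stable map is described by a graph. Its \emph{vertices} are the maximal connected subcurves mapped to the fixed locus. The rest of the curve consists of chains of rational curves covering orbits. We call these chains \emph{edges}, and we allow an edge to have a free end.

By virtual localization and the splitting axiom, an equivariant Gromov--Witten class of $W$ is a sum over graphs $\Gamma$ of Laurent polynomials $\mathrm{Cont}_\Gamma$ in $t$; see \cite{GP,MM,Liu}. A vertex on a fixed component $F$, with normal bundle $N_F$, contributes the virtual class of $F$ multiplied by the restricted insertions and by $e_{\CC^*}(R\pi_*f^*N_F)^{-1}$. A node between a vertex and an edge contributes an Euler class on $IF$ and a factor $(wt-\psi-\psi')^{-1}$ with $w\neq0$. The edges with given numerical data contribute a tensor on the inertia stack of the fixed locus. This tensor is admissible, because it is defined over $U$.

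We call a vertex \emph{good} if its target is good up to its curve class. By Lemmas~\ref{glue} and~\ref{standard}(3), if all vertices of $\Gamma$ are good, then the coefficients of $\mathrm{Cont}_\Gamma$ are tautological. Here and below, $\mathrm{Cont}_\Gamma$ includes the factor $\lambda_g$ in case \pH.

\begin{lem}\label{loc}
If the fixed locus of $W$ is good, then $W$ is good.
\end{lem}

\begin{proof}
Every class on $IW$ has an equivariant lift, and by semisimplicity an admissible class has an admissible lift. We localize and take the coefficient of $t^0$.
\end{proof}

We now go in the opposite direction. Let $F$ be a union of fixed components, defined over $U$. We always assume that $N_F$ is a sum of equivariant line bundles, each of constant weight, whose first Chern classes are restrictions of admissible classes of $W$. By linearity, we only consider insertions $\gamma_i\in H^*(IF)$ supported where these line bundles have constant ages. The rank $\chi$ of $R\pi_*f^*N_F$ then depends only on $g$, on the ages and on the curve class in $W$.

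\begin{lem}\label{extract}
Let $\beta$ be a curve class of $W$. Let $\widetilde\gamma_i$ be admissible equivariant classes on $IW$ whose restrictions to $IF$ are $\gamma_it^{k_i}$ plus terms of lower degree in $t$, and set $k=\sum k_i$. If $\chi>k$, then
\begin{equation}\label{recursion}
\sum_{\beta'\mapsto\beta}\Omega^F_{g,\beta'}(\gamma_1\psi^{d_1},\dots,\gamma_n\psi^{d_n})=-\frac1C\,[t^{k-\chi}]\sum_{\Gamma\neq\Gamma_0}\mathrm{Cont}_\Gamma.
\end{equation}
Here $\Gamma_0$ is the graph with one vertex on $F$ and no edge, and $C\neq0$ is a product of powers of the weights of $N_F$.
\end{lem}

\begin{proof}
The sum over all graphs is a polynomial in $t$, so its coefficient of $t^{k-\chi}$ is zero. We have $e_{\CC^*}(R\pi_*f^*N_F)^{-1}=Ct^{-\chi}(1+O(t^{-1}))$. The graph $\Gamma_0$ therefore contributes $C$ times the left-hand side to this coefficient.
\end{proof}

\begin{cor}\label{large}
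Let $\beta$ be a curve class of a space $F$. For each large $m$, let $F\subset W_m$ be as above, with codimension $e$ independent of $m$. Assume that
\begin{itemize}
\item a fixed ample class of $F$ is the restriction of an admissible class of each $W_m$;
\item $c_1(N_{F/W_m})\cdot\beta$ tends to $+\infty$ with $m$;
\item in every graph of class $\beta$ that meets $F$ and has an edge, all vertices are good.
\end{itemize}
Then $F$ is good in class $\beta$.
\end{cor}

\begin{proof}
Take for $\widetilde\gamma_i$ a suitable multiple of the push-forward of $\gamma_i$ to $IW_m$. Then $k_i\leq e$, and only graphs meeting $F$ contribute. By Riemann--Roch, $\chi\geq c_1(N_F)\cdot\beta-e(g+n)$. So Lemma~\ref{extract} applies for any bounded genus and number of markings once $m$ is large. The effective classes $\beta'$ in \eqref{recursion} have the same degree as $\beta$, so their number is bounded independently of $m$. We conclude by Lemma~\ref{standard}(2).
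\end{proof}

\begin{rem}\label{order}
Our inductions on curve classes use the following observation. Let $r\colon W\to B$ be a $\CC^*$-invariant morphism, $A$ an ample class on $B$, and $H$ an $r$-ample class. If $\beta_v$ is the class of a vertex in a graph of class $\beta$ with at least one edge, then
\[
(A\cdot\beta_v,\,H\cdot\beta_v)<(A\cdot\beta,\,H\cdot\beta)
\]
in lexicographic order. Suppose that $\beta$ and $\beta_v$ are classes of $F$ and that $H|_F$ is pulled back from $B$. We can then normalize $H|_F=0$, and we get $A\cdot\beta_v<A\cdot\beta$.
\end{rem}

\subsection{Divisors, blow-ups and gerbes}

\begin{pro}\label{negative}
Let $D$ be a good smooth divisor in a smooth projective variety $X$, and let $\beta$ satisfy $D\cdot\beta<0$. If $X$ is good in every class $\beta'$ such that $\beta-\beta'$ is effective and non-zero, then $X$ is good in class $\beta$.
\end{pro}

\begin{proof}
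Start from $X\times\PP^1$, and blow up $m$ times the copy of $D$ in the strict transform of $X\times0$. The fixed locus of the result $W_m$ consists of $X\times\infty$, of $m$ copies of $D$, and of the strict transform $F\simeq X$, with normal bundle $\cO(-mD)$. A graph of class $\beta$ meeting $F$ lies over $0\in\PP^1$, so it avoids $X\times\infty$. There is a relatively ample class for $W_m\to X$ whose restriction to $F$ is a multiple of $D$. We conclude by Remark~\ref{order} and Corollary~\ref{large}.
\end{proof}

Let $Z\subset B$ be a smooth closed substack of a space, and let $K$ be a line bundle on $B$. Let $B_0$ and $B_\infty$ be the sections of $\PP(\cO\oplus K)$ with normal bundles $K$ and $K^{-1}$. We set
\[
W(B,Z,K)=\Bl_{Z\subset B_0}\PP(\cO\oplus K),
\]
with the fiberwise action. Its fixed locus has three parts, with the following normal bundles:
\begin{equation}\label{three}
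\big(B_\infty,\ K^{-1}\big),\qquad\big(\Bl_ZB,\ K(-E)\big),\qquad\big(Z,\ K\oplus N_{Z/B}\otimes K^{-1}\big).
\end{equation}
Here $E$ is the exceptional divisor of $\Bl_ZB$. If $\mathcal E$ is the exceptional divisor of $W(B,Z,K)$, then $2[B_\infty]-\mathcal E$ is ample over $B$. Its restrictions to $B_\infty$ and to $Z$ are pulled back from $B$, and its restriction to $\Bl_ZB$ is $-E$.

\begin{pro}\label{modif}
Let $Z\subset B$ be as above.
\begin{enumerate}
\item If $Z$ and $\Bl_ZB$ are good, then $B$ is good.
\item If $B$ is good, then so is the gerbe of $r$-th roots of any line bundle on $B$.
\item Assume that $B$ is a variety and $N_{Z/B}$ is a sum of line bundles. If $B$ and $Z$ are good, then $\Bl_ZB$ is good.
\item Assume that $B$ is a variety and $Z$ is the transverse intersection of two divisors. If $B$ and $\Bl_ZB$ are good, then $Z$ is good.
\end{enumerate}
\end{pro}

\begin{proof}
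Let $A$ be an ample line bundle on the coarse space of $B$. In each case, the class $0$ is covered by Lemma~\ref{standard}(4), and we apply Corollary~\ref{large} inductively, using Remark~\ref{order}.

For (1), take $W_m=W(B,Z,A^{-m})$ and $F=B_\infty$, and induct on $A\cdot\beta$. For (4), take the same $W_m$ and $F=Z$. Since $Z$ has codimension two, \eqref{three} gives $c_1(N_F)=c_1(N_{Z/B})+mA$.

For (2), let $K$ be the line bundle. Take for $W_m$ the $r$-th root stack of $\PP(\cO\oplus K\otimes A^{rm})$ along $B_0$. Its fixed locus consists of $B_\infty$ and of the desired gerbe $F$, and $c_1(N_F)=c_1(K)/r+mA$.

For (3), we induct on the pair $(A\cdot\beta,-E\cdot\beta)$; its values on effective classes are well ordered. If $A\cdot\beta>0$, take $W_m=W(B,Z,A^m)$ and $F=\Bl_ZB$. If $A\cdot\beta=0$ and $\beta\neq0$, then $E\cdot\beta<0$. The split projective bundle $E$ is good by Lemma~\ref{loc}, so Proposition~\ref{negative} applies.
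\end{proof}

\section{Hodge quantum Lefschetz theorem}

In this section, we show that goodness is a property of a lattice polytope, and we prove the recursion for central charge at least two.

\subsection{Polytopes and their models}

\begin{dfn}
A \emph{system} consists of a lattice $M$, a lattice polytope $\Delta\subset M_\RR$, and linear forms $\rho_1,\dots,\rho_c\in M^\vee$. We require each $\rho_l$ to be non-negative and not identically zero on $\Delta$, and $\rho=\sum\rho_l$ to be equal to $1$ on $\Delta$. We allow $c=0$ and $\Delta=\emptyset$. The system is \emph{spanning} if $\Delta$ spans $M_\RR$.
\end{dfn}

Each lattice point of $\Delta$ lies in exactly one of the faces $\Delta_l=\{\rho_l=1\}$, which we call the \emph{blocks}. After translation, the blocks are lattice polytopes for $M_0=\bigcap\ker\rho_l$, and $\Delta$ is their Cayley polytope.

Let $P$ be a smooth projective toric DM stack whose coarse space has character lattice $M_0$, and whose fan refines the normal fans of the blocks. Each block defines a globally generated line bundle $L_l$ on $P$. A \emph{model} of the system is the zero locus $X\subset P$ of general sections of $L_1,\dots,L_c$. We say \emph{orbifold model} if $P$ has trivial generic stabilizer, and \emph{smooth model} if $P$ is a variety.

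By Bertini's theorem, $X$ is smooth and transverse to all toric strata. Its intersection with a closed stratum is a model of a system whose polytope is a face of $\Delta$. Over each component of $IP$, the universal complete intersection is a vector bundle. Hence
\begin{equation}\label{ambient}
\text{the invariant classes on $IX$ are exactly the restrictions of classes on $IP$.}
\end{equation}
The same holds if the sections only vary in base-point-free linear subsystems.

We always give a polytope $\Delta$ the lattice $M\cap\RR\Delta$. We say that $\Delta$ is \emph{good} if all models of all systems with polytope $\Delta$ are good. The empty set counts as a proper face of every non-empty polytope.

\begin{pro}\label{invariance}
Assume that all proper faces of $\Delta$ are good, and that some spanning system with polytope $\Delta$ has a good orbifold model. Then $\Delta$ is good.
\end{pro}

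\begin{proof}
\emph{Change of model.} Let $X_1\subset P_1$ and $X_2\subset P_2$ be orbifold models of a spanning system, with $X_2$ good. We show that $X_1$ is good. Let $b_i$ and $b'_j$ be the stacky ray generators of $P_1$ and $P_2$. Choose ample polytopes
\[
\Pi_1=\{u:\langle u,b_i\rangle\geq-\alpha_i\},\qquad\Pi_2=\{u:\langle u,b'_j\rangle\geq-\alpha'_j\},
\]
with positive integers $\alpha_i,\alpha'_j$ and with $\Pi_2$ in the interior of $\Pi_1$. Given $m$, choose $m'$ such that $(1+m)\Pi_1$ lies in the interior of $(1+m')\Pi_2$. Consider the Minkowski sum
\[
\Pi=\big\{(u,h):0\leq h\leq1,\ u\in(1+mh)\Pi_1\cap(1+m'h)\Pi_2\big\}+(1+m)\sum_l\Delta_l\times\{0\}.
\]
In its normal fan, the cones containing $(0,-1)$ are spanned by this vector and by the $(b_i,m\alpha_i)$, for $b_i$ in a cone of $P_1$. Adding the blocks does not subdivide these cones, because the fan of $P_1$ refines their normal fans. The same holds at $(0,1)$ with the vectors $(b'_j,m'\alpha'_j)$.

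Take a projective simplicial refinement with no new rays. Use the vectors just named as stacky generators, and primitive vectors on the other rays. In the resulting toric stack, the equations of the system define a smooth complete intersection $W_m$, which is invariant under the last factor $\CC^*$ of the torus.

The fixed locus of $W_m$ consists of $X_1$, of $X_2$, and of intersections with strata of codimension at least two. The latter are models for lattices of smaller rank than $M$, hence models of proper faces, and they are good. The normal bundle of $X_1$ is $m$ times the ample class of $\Pi_1$. The class of $\Pi/(1+m)$ is nef, and it is positive on every curve meeting $P_1$. It restricts on $P_1$ to the ample class of $\Pi_1+\sum\Delta_l$, which is independent of $m$. So Corollary~\ref{large} applies, by induction on the degree for this class, and $X_1$ is good.

A toric DM stack is an iterated root gerbe over a toric orbifold; see \cite{FMN}. By Proposition~\ref{modif}(2), all models of the system are good.

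\emph{Change of system.} Let $Z=\{f_1=\dots=f_c=0\}\subset P$ be a smooth model of a spanning system with $c\geq2$. The variety $B=\{f_3=\dots=f_c=0\}$ is a model of a proper face, so it is good. The blow-up
\[
\Bl_ZB=\{z_1f_1+z_2f_2=f_3=\dots=f_c=0\}\subset\PP(L_1^{-1}\oplus L_2^{-1})
\]
is a smooth model of the system $(\rho_1+\rho_2,\rho_3,\dots,\rho_c)$. By Proposition~\ref{modif}(3) and (4), it is good if and only if $Z$ is good. Merging blocks connects every spanning system to the one with $c=1$. Hence all models of all spanning systems are good.

\emph{Non-spanning systems.} Here some non-zero cocharacter is constant on each block, so it acts on every model. The fixed locus consists of models for lattices of smaller rank, whose polytopes are $\Delta$ or proper faces. We conclude by Lemma~\ref{loc} and induction on the rank.
\end{proof}

For $\Delta=\emptyset$, the spanning system has a point as a model. We recover the fact that toric stacks are good.

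\subsection{Central charge}

Let $\Delta\neq\emptyset$ span the lattice $M$, of rank $N=\dim\Delta+1$. Set $\Lambda=M^\vee$, and let $\Lambda^+$ be the set of non-zero elements of $\Lambda$ that are non-negative on $\Delta$.

\begin{dfn}
We set
\[
\mu(\Delta)=\max\Big\{\sum_ja_j\ :\ \rho=\sum_ja_j\nu_j,\ \nu_j\in\Lambda^+,\ a_j>0\Big\},\qquad\hc(\Delta)=N-2\mu(\Delta),
\]
and we call $\hc(\Delta)$ the \emph{central charge} of $\Delta$.
\end{dfn}

We may restrict the $\nu_j$ to the Hilbert basis of $\Lambda^+$, so this is a finite linear program. The maximum is therefore attained with rational $a_j$ and linearly independent $\nu_j$. By duality,
\begin{equation}\label{dual}
\mu(\Delta)=\min\{\rho(q)\ :\ q\in M_\QQ,\ \nu(q)\geq1\text{ for all }\nu\in\Lambda^+\}.
\end{equation}
We have $\mu(\Delta)\geq1$, since $\rho\in\Lambda^+$. For forms of degree $d\leq N$ in $N$ variables, $\hc$ is the usual central charge $N(1-2/d)$.

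\subsection{The recursion}

Let $X\subset P$ be a smooth model of the spanning system with $c=1$. Denote by $L$ its line bundle and by $D_i$ the toric divisors.

\begin{thm}[Hodge quantum Lefschetz theorem]\label{HQL}
Assume $\hc(\Delta)\geq2$. For every genus $g$ and every non-zero effective class $\beta$, one of the following holds:
\begin{enumerate}
\item $D_i\cdot\beta<0$ for some $i$;
\item $L\cdot\beta>2g-2$;
\item $\lambda_g\cap[\Mbar_{g,n}(X,\beta)]^{\vir}=0$ for all $n$.
\end{enumerate}
Consequently, formula \eqref{recursion} determines the ambient Hodge--Gromov--Witten classes of $X$, by induction on the degree, from its degree zero classes and from those of $P$ and of the $X\cap D_i$. If all proper faces of $\Delta$ satisfy \pH, then so does $\Delta$.
\end{thm}

\begin{proof}
Assume that (1) and (2) fail. For a lattice point $u\in\Delta$, let $\nu_i(u)$ be the order of vanishing along $D_i$ of the corresponding section of $L$. This defines an element $\nu_i\in\Lambda^+$. Since $L=\sum\nu_i(u)D_i$ for every $u$, we have
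\[
\sum_i(D_i\cdot\beta)\,\nu_i=(L\cdot\beta)\,\rho .
\]
The coefficients $D_i\cdot\beta$ are non-negative and not all zero. Hence $L\cdot\beta>0$, so $g\geq2$. By the definition of $\mu(\Delta)$ and adjunction,
\begin{equation}\label{c1}
c_1(X)\cdot\beta=\sum_iD_i\cdot\beta-L\cdot\beta\leq(\mu(\Delta)-1)\,L\cdot\beta .
\end{equation}
We have $0\leq\mu(\Delta)-1\leq(N-4)/2$, so the right-hand side is at most $(N-4)(g-1)$. As $\dim X=N-2$, the virtual dimension of $\Mbar_{g,0}(X,\beta)$ is
\[
(5-N)(g-1)+c_1(X)\cdot\beta\leq g-1 .
\]
So $\lambda_g$ kills the virtual class for $n=0$, and (3) follows by flat pull-back.

In case (1), we use Proposition~\ref{negative} with the divisor $X\cap D_i$, which is a model of a proper face. In case (2), we apply Lemma~\ref{extract} to $W(P,X,\cO)$ and $F=X$. By \eqref{three}, we have $N_F=\cO\oplus L$, so $\chi=L\cdot\beta+2-2g>0$. By \eqref{ambient}, the insertions are pulled back from $P$, so $k=0$; for the same reason, the left-hand side of \eqref{recursion} has only one term. The other fixed components are two copies of $P$. The remaining vertices on $X$ have smaller degree, by Remark~\ref{order}. The last assertion now follows from Proposition~\ref{invariance}.
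\end{proof}

\section{Polytopes of small central charge}

In this section, we treat the case $\hc<2$, where we can prove the stronger property \pT{} for a suitable complete intersection.

\subsection{Small polytopes}

\begin{dfn}
A polytope is \emph{small} if all its non-empty faces, including itself, have central charge less than $2$. A simplex is \emph{empty} if its only lattice points are its vertices.
\end{dfn}

For a simplex with $N$ vertices, evaluation at the vertices identifies $\Lambda$ with a subgroup of finite index in $\ZZ^N$ containing $\rho=(1,\dots,1)$. The face with set of vertices $F$ corresponds to the projection $\mathrm{pr}_F\Lambda\subset\ZZ^F$. We denote by $e_i$ the standard basis.

\begin{lem}\label{heredity}
Let $\Delta$ be small.
\begin{enumerate}
\item Every lattice polytope contained in $\Delta$ is small.
\item Assume that $\Delta$ is a simplex with $N\geq3$ and $e_1+e_2\in\Lambda$. Then the simplex $\Delta'$ defined by $\Lambda'=\Lambda\cap\ZZ^{\{3,\dots,N\}}$ is small.
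\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta\subset\Delta$, and let $F$ be the smallest face containing $\Theta$. A linear form that is non-negative and non-zero on $F$ is non-zero on $\Theta$. Hence $\mu(\Theta)\geq\mu(F)$ and $\hc(\Theta)\leq\hc(F)$, which proves (1).

For (2), we first show that $e_1\notin\Lambda$ implies $\hc(\Delta')\leq\hc(\Delta)$. Clearing denominators, write $s\rho$ as a sum of $s\mu(\Delta)$ vectors of $\Lambda^+$. These vectors carry $s$ units in the first coordinate and $s$ units in the second. Match these units by a bijection. We obtain a graph with $s$ edges, whose vertices are the vectors. The sum of the vectors in a connected component has equal first and second coordinates, so its projection to $\ZZ^{\{3,\dots,N\}}$ lies in $\Lambda'$.

If this projection is zero, then each vector of the component carries at least two units, because $e_1,e_2\notin\Lambda$. Such a component has at least as many edges as vertices. In any component, the number of vertices exceeds the number of edges by at most one. So at least $s\mu(\Delta)-s$ components have non-zero projection. This gives $\mu(\Delta')\geq\mu(\Delta)-1$, as claimed.

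A face $F$ of $\Delta'$ has lattice $\mathrm{pr}_F\Lambda'=(\mathrm{pr}_{F\cup\{1,2\}}\Lambda)\cap\ZZ^F$. If $e_1\in\mathrm{pr}_{F\cup\{1,2\}}\Lambda$, this is the lattice of the face $F$ of $\Delta$. Otherwise, we apply the previous inequality to the face $F\cup\{1,2\}$ of $\Delta$.
\end{proof}

A polytope with $\hc<2$ may have faces of large central charge. The next lemma gives a system that avoids them.

\begin{lem}\label{heavy}
If $\hc(\Delta)<2$, there is a spanning system with polytope $\Delta$ such that every lattice simplex in $\Delta$ with at least two vertices in each block is small.
\end{lem}

\begin{proof}
Write $\rho=\sum a_j\nu_j$ with $\sum a_j=\mu(\Delta)$ and linearly independent $\nu_j\in\Lambda^+$. Call $j$ \emph{heavy} if $a_j>1/2$, and \emph{light} otherwise. On the lattice points of $\Delta$, the heavy forms take only the values $0$ and $1$, and they have disjoint supports. Our system consists of the heavy forms, together with the difference between $\rho$ and their sum if it is non-zero.

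Let $F$ be a face, with $|F|$ vertices, of a simplex $\sigma$ as in the statement. Let $Z$ be the set of $j$ with $\nu_j|_F=0$. Restricting the decomposition to $F$ gives
\[
\hc(F)\leq\hc(\Delta)-(N-|F|)+2\sum_{j\in Z}a_j .
\]
It is thus enough to prove $2\sum_{j\in Z}a_j\leq N-|F|$.

Let $p$ be the number of heavy indices in $Z$. For each such index $l$, choose two vertices $u_l,u_l'$ of $\sigma$ in the block $\{\nu_l=1\}$, and set $\delta_l=u_l-u_l'$. The $\delta_l$ are linearly independent modulo the span of $F$, and every heavy form vanishes on them. Let $r$ be the rank of the matrix $(\nu_j(\delta_l))$, where $j$ runs over the light indices in $Z$. The common kernel of the independent forms $\nu_j$, $j\in Z$, has dimension at least $|F|+p-r$. Hence
\[
|Z|\leq N-|F|-(p-r).
\]
A non-zero minor of size $r$ gives $r$ disjoint pairs $(j,l)$ with $\nu_j(\delta_l)\neq0$. For such a pair, evaluating $\rho$ at $u_l$ or at $u'_l$ gives $a_j+a_l\leq1$. The other $p-r$ heavy indices have $a_l\leq1$, and the other light ones have $a_j\leq1/2$. So $2\sum_{j\in Z}a_j\leq|Z|+p-r\leq N-|F|$.
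\end{proof}

\subsection{Empty simplices}

For a simplex, consider the annihilator $\Lambda^\perp\subset(\QQ/\ZZ)^N$. The \emph{age} of an element is the sum of the coordinates of its representative in $[0,1)^N$. The simplex is empty if and only if no element of $\Lambda^\perp$ has age $1$. In that case, every non-zero element has at least four non-zero coordinates, since otherwise it or its opposite has age $1$. White's theorem \cite{Whi} states that, for an empty tetrahedron, $\Lambda^\perp$ is generated by $\frac1m(1,-1,b,-b)$ with $\gcd(b,m)=1$, after reordering the coordinates.

\begin{pro}\label{classification}
Let $\Delta$ be an empty simplex with $\hc(\Delta)<2$. Assume that $\Lambda$ contains no $e_i$, and no $e_i+e_k$ with $i\neq k$. Let $Q$ be the set of $i$ with $2e_i\in\Lambda$, and let $R$ be its complement. If $R\neq\emptyset$, then $|R|=5$, we have $\Lambda=(\Lambda\cap\ZZ^Q)\oplus(\Lambda\cap\ZZ^R)$, and the face $R$ is the Newton polytope of one of the smooth cubics
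\[
x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_5+x_5^2x_1,\qquad x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_1+x_5^3 .
\]
\end{pro}

\begin{proof}
Set $\Lambda_R=\Lambda\cap\ZZ^R$ and $\rho_R=\mathrm{pr}_R\,\rho$. Then $\Lambda_R$ contains $2\,\mathrm{pr}_R\Lambda$, and in particular $2\rho_R$. Let $\Lambda_R^+$ be its set of non-zero non-negative vectors. Each of them has \emph{size}, that is, sum of coordinates, at least $3$. Let $\alpha$ be the maximum of $\sum a_j$ over the decompositions $\rho_R=\sum a_j\nu_j$ with $\nu_j\in\Lambda_R^+$ and $a_j>0$. By duality, there is $q\in\QQ^R$ with sum $\alpha$ such that $q\cdot\nu\geq1$ on $\Lambda_R^+$.

Extend $q$ by $1/2$ on $Q$. The result satisfies the constraints in \eqref{dual}. This is clear for $\nu\in\Lambda^+$ whose $Q$-part has size $0$ or at least $2$. If that size is $1$, then $2\,\mathrm{pr}_R\,\nu\in\Lambda_R^+$, which also suffices. Hence $\mu(\Delta)\leq\alpha+|Q|/2$, and
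\begin{equation}\label{alpha}
|R|/2-1<\alpha\leq|R|/3 .
\end{equation}
In particular, $|R|\leq5$.

Let $H\subset\overline H\subset(\QQ/\ZZ)^R$ be the annihilators of $\mathrm{pr}_R\Lambda$ and of $\Lambda_R$. We have $2\overline H\subset H$. Since $2e_i\notin\Lambda_R$, no coordinate vanishes identically on $H$. As $H$ is the group of the empty simplex $R$, we get $|R|\geq4$. Note also that if $H$ has odd order, then $\overline H=H\times K$, where $K$ is the $2$-torsion of $\overline H$.

\smallskip
\emph{The case $|R|=4$ does not occur.} Write $H=\langle\frac1m(1,-1,b,-b)\rangle$ with $m\geq2$. By \eqref{alpha}, we have $\alpha>1$. So $\Lambda_R^+$ contains a vector of size $3$. This vector annihilates $H$, so it is either $3e_i$, or $2e_i+e_k$ with one index in $\{1,2\}$ and the other in $\{3,4\}$. In both cases $m$ is odd. It now suffices to find $h\in\overline H$ of age $1$ with no zero coordinate. Indeed, its representative takes positive integer values on $\Lambda_R^+$, which gives $\alpha\leq1$.

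If $m\geq5$, we may assume $2e_1+e_3\in\Lambda_R$. The characters $h_1+h_2$ and $h_3+h_4$ of $\overline H$ take values in $\{0,1/2\}$, and they are non-zero by hypothesis. So both equal $1/2$ at some $h$. Adding an element of $H$, we can arrange that $h_1\in(1/4,1/2)$. Then $h_3=1-2h_1\in(0,1/2)$, and $h$ is as required.

If $m=3$, we may assume $H=\langle\frac13(1,2,1,2)\rangle$. If $\overline H$ contains $\frac12(1,0,1,0)$ or $\frac12(0,1,0,1)$, then it contains $\frac16(1,2,1,2)$ or $\frac16(2,1,2,1)$, as required. Otherwise, neither $v_1+v_3$ nor $v_2+v_4$ is even for all $v\in\Lambda_R$, so both are odd for some $v$. Modulo $2$, this $v$ is $e_i+e_k$ with $i$ odd and $k$ even. Then $e_i+e_k$ annihilates $K$ and $H$, so it lies in $\Lambda_R$, contrary to the hypothesis.

\smallskip
\emph{The weights for $|R|=5$.} Take an optimal decomposition $\rho_R=\sum_{j=1}^Ja_j\nu_j$ with independent $\nu_j$. Then $q\cdot\nu_j=1$ for all $j$, and therefore
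\begin{equation}\label{key}
\sum c_j\nu_j\in\Lambda_R^+\quad\Longrightarrow\quad\sum c_j\geq1 .
\end{equation}
All $a_j$ are at most $1$; let $J_1$ be the number of those equal to $1$. If $a_j=1$, the other vectors are supported on the at most two coordinates where $\nu_j$ vanishes, so $J+J_1\leq4$. In all cases, $J+J_1\leq5$.

Let $d$ be the least common denominator of the $a_j$, and let $\langle x\rangle\in(0,1]$ be congruent to $x$ modulo $1$. For odd $k$, the vector $\sum\langle ka_j\rangle\nu_j$ lies in $\rho_R+\Lambda_R$ and has positive coordinates. Subtracting $\rho_R$ and using \eqref{key}, we get
\[
\sum_j\langle ka_j\rangle\geq\alpha+1\quad\text{unless }k\equiv1\pmod d .
\]
If $k$ is also prime to $d$, the sums for $k$ and $-k$ add up to $J+J_1\leq5<2\alpha+2$. So $\pm1$ are the only units modulo $d$, and $d\in\{1,2,3,4,6\}$. Since $d\alpha\in\ZZ$, \eqref{alpha} forces $\alpha=5/3$ and $d\in\{3,6\}$, and every $\nu_j$ has size $3$. The case $k=-1$ gives $J+J_1\geq2\alpha+1>4$. Hence $J=5$ and $J_1=0$.

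Consider the polynomial $W=\sum_{i\in R}\prod_jx_j^{\nu_{j,i}}$. Its exponent matrix is invertible, and the exponents of each variable add up to $3$. It has degree $6$ for the weights $6a_j\in\{1,\dots,5\}$, whose sum is $10$.

\smallskip
\emph{The shape of $W$.} Let $S$ and $S'$ be disjoint sets of variables with $|S'|=|S|-1$. The vector $\sum_{j\notin S}\nu_j+\sum_{j\in S'}\nu_j-2\rho_R$ is a non-zero element of $\Lambda_R$, and its coefficients add up to $2/3$. By \eqref{key}, it has a negative coordinate. In other words,
\begin{equation}\label{hall}
\text{some monomial has degree at most $1$ outside $S$ and involves no variable of $S'$.}
\end{equation}
For $S=\{x_j\}$, we get a monomial $x_j^k$ or $x_j^kx_l$ with $k\geq1$, which we call a pointer of $x_j$, following \cite{KS}.

We claim that no monomial is a product of two distinct variables. Otherwise, the other three variables $w,w',v$ have weights $1,1,2$. A pointer of a variable $w$ of weight $1$ has the form $w^ku$, where $k\leq3$ and $u$ has weight $6-k$. There are two cases.
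\begin{itemize}
\item The product is $zz'$, with weights $3,3$. The pointers of $w$ and $w'$ use up their exponents. By \eqref{hall} for $S=\{w,w'\}$, they are $w^3z$ and $w'^3z'$, up to exchanging $z$ and $z'$. The pointer of $v$ is $v^3$. The fifth monomial is then $zz'$ again, which is impossible.
\item One factor $u$ has weight $4$ or $5$, and all other weights are at most $2$. The pointers are $w^ku$ and $w'^ku$, with $k=2$ or $k=1$. By \eqref{hall} for $S=\{w,w'\}$ and $S'=\{u\}$, another monomial has degree at least $4$ in $w,w'$. So $k=1$, and this monomial is $w^2w'^2v$. The other factor $w''$ then has weight $1$, and the same argument gives the monomial $w^2w''^2v$. The exponents of $w$ now add up to more than $3$.
\end{itemize}
This proves the claim. The five pointers are therefore distinct, and they are all the monomials. Each variable either has exponent $3$ in its pointer, or has exponent $2$ there and occurs linearly in one other monomial. So $W$ is a sum, in disjoint variables, of cubes, of loops with all exponents $2$, and of chains $x_1^3x_2+x_2^2x_3+\dots+x_s^2$. A chain has $s=2$, since the weights are integers.

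\smallskip
\emph{The group.} The annihilator $\widehat H$ of the $\nu_j$ contains $\overline H$. It is a product of cyclic groups, one for each summand of $W$. The order is $3$ for a cube, $6$ for a chain, and $3,9,15,33$ for a loop of length $2,3,4,5$. Elements of order $3$ are constant on each summand. The element of order $2$ of a chain has one non-zero coordinate, and there are at most two chains. Since non-zero elements of $H$ have at least four non-zero coordinates, $H$ has no element of order $2$ or $9$.

Suppose $3H=0$. If $H$ had a subgroup of rank two, two of the five coordinates would be linearly dependent on it, and a non-zero element would vanish at both. So $H$ is cyclic. Its generator has no zero coordinate and has sum zero, so we may take it to be $\frac13(1,1,1,1,2)$. The last coordinate must belong to a cube. Choose $i\leq4$ at which $K$ vanishes. Then $e_i+e_5$ annihilates $\overline H$, contrary to the hypothesis.

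Hence $H$ has an element of order $11$ or $5$, and $W$ is one of the two stated cubics. Now $\widehat H$ has odd order, so $\overline H=H$. This means $\Lambda_R=\mathrm{pr}_R\Lambda$, which gives the direct sum. The elements of $\widehat H$ with sum zero form a cyclic group of order $11$ or $15$. It equals $H$, because no coordinate vanishes on $H$. So $\Lambda_R$ is generated by the $\nu_j$ and $\rho_R=\frac13\sum\nu_j$. It is thus dual to the lattice of Laurent monomials of degree divisible by $3$, as required.
\end{proof}

\subsection{Gromov--Witten theory for small polytopes}

We use the following known results.
\begin{itemize}
\item \emph{Degeneration} \cite[Theorem~C]{MR}. Let $\cX$ be a smooth projective variety with a flat morphism to a smooth proper curve, whose singular fibers are simple normal crossings divisors. If the strata of one singular fiber satisfy \pT, then so do the smooth fibers.
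\item \emph{Cubics} \cite[Theorem~E]{ABPZ}. Smooth complete intersections in projective space, and in particular cubic threefolds, satisfy \pT.
\item \emph{Products} \cite{Beh}. The classes without descendants of a product of two smooth projective varieties are the products of those of the factors. So \pT{} passes to products.
\item \emph{Semisimplicity} \cite{Tel}. A cohomological field theory with a semisimple Frobenius algebra is given by Givental's graph sum. In particular, its classes are tautological.
\end{itemize}
As everywhere in this paper, we use these results with curve classes taken modulo torsion. This is harmless for the first one: the degeneration and localization formulas are sums over splittings of the curve class, with coefficients depending only on intersection numbers.

\begin{lem}\label{degeneration}
Take a spanning system and a regular triangulation of its polytope using all lattice points. If every simplex of the triangulation with at least two vertices in each block satisfies \pT, then so does some smooth model of the system.
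\end{lem}

\begin{proof}
Let $h$ be an integer height function inducing the triangulation. Consider the Laurent polynomials $f_l=\sum_{u\in\Delta_l\cap M}c_us^{h(u)}x^u$, with general $c_u$. Choose a smooth projective toric variety $\mathcal P$, with coordinates $(x,s)$, whose fan refines the normal fans of the $f_l$ and on which $s$ defines a morphism to $\PP^1$. By semistable reduction \cite{KKMS}, which is toric in this situation, we may assume that the fiber over $0$ is reduced, after extracting a root of $s$.

By Bertini's theorem, the $f_l$ define a smooth variety $\cX\subset\mathcal P$ transverse to all strata. Its general fiber is a smooth model, and its fiber over $0$ is a reduced simple normal crossings divisor. A stratum of this fiber is cut out in a toric variety by initial forms of the $f_l$, whose monomials are the vertices of a simplex of the triangulation. Since the fiber is reduced, the character lattice of this toric variety is saturated in $M_0$. So the stratum is a model of the simplex. It is empty if some block contains only one vertex of the simplex.

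Finally, we make the other singular fibers semistable, by a base change unramified over $0$ and blow-ups away from $0$, and we apply the degeneration theorem.
\end{proof}

\begin{lem}\label{quadric}
Let $Y=\{x_1^2+\dots+x_N^2=0\}\subset\PP^{N-1}$ with $N\geq3$, and let $G\subset\{\pm1\}^N/\pm1$ be a subgroup. Then $[Y/G]$ satisfies \pT.
\end{lem}

\begin{proof}
The orbifold is Fano, so we can set the Novikov variables to $1$. The fixed loci are unions of quadrics and have no odd cohomology. The small quantum cohomology is thus a commutative Frobenius algebra $A=\bigoplus_{h\in G}A_h$, graded by $G$. A stable map of genus zero with untwisted markings lifts to $Y$, so the untwisted part $A_1$ is $QH^*(Y)^G$. It is reduced, because $QH^*(Y)$ is semisimple; see \cite{CMP}.

The nilradical of $A$ is stable under the dual group of $G$, so it is graded. If $a\in A_h$ is nilpotent and $b\in A_{h^{-1}}$, then $ab$ is nilpotent in $A_1$, hence zero. Since the pairing is non-degenerate, $a=0$. So $A$ is semisimple, and Teleman's theorem applies. The individual curve classes are separated by cohomological degree and Lemma~\ref{standard}(2).
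\end{proof}

\begin{thm}\label{smallT}
Every small polytope satisfies \pT.
\end{thm}

\begin{proof}
We induct on the dimension of $\Delta$, and then on its number of lattice points. By Proposition~\ref{invariance}, it suffices to find one orbifold model of one spanning system that satisfies \pT. If $\Delta$ is not an empty simplex, we take a regular triangulation using all lattice points, and we apply Lemmas~\ref{heredity}(1) and~\ref{degeneration}.

Let $\Delta$ be an empty simplex. For $N\leq2$, the hypersurface is empty or a point, so assume $N\geq3$. If $e_i\in\Lambda$, the system $(e_i,\rho-e_i)$ has a block with one monomial, so its models are empty.

Suppose $e_1+e_2\in\Lambda$, and take a smooth model of the system $(e_1+e_2,\rho-e_1-e_2)$. The first equation is a binomial. It defines a disjoint union of smooth toric varieties with cocharacter lattice $\Lambda'/\ZZ(\rho-e_1-e_2)$, in the notation of Lemma~\ref{heredity}(2). In each of them, the second equation defines a smooth hypersurface that deforms to a model of $\Delta'$. This simplex is small and has smaller dimension, so we are done.

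In the remaining cases, Proposition~\ref{classification} applies. If $R=\emptyset$, the quotient $[Y/G]$ of Lemma~\ref{quadric}, with $G=\Lambda/(2\ZZ^N+\ZZ\rho)$, is an orbifold model. If $Q$ and $R$ are both non-empty, the system with blocks $Q$ and $R$ has a model which is a product of smooth models of two proper faces. If $Q=\emptyset$, start from the smooth cubic threefold, and resolve the base locus of its five monomials by blowing up toric strata contained in the successive base loci; see Lemma~\ref{base} below. On the threefold, the non-trivial centers are points and smooth rational curves, whose normal bundles split. The result is a smooth model, and it satisfies \pT{} by Proposition~\ref{modif}(3).
\end{proof}

\begin{cor}\label{smallci}
If $\hc(\Delta)<2$, the system of Lemma~\ref{heavy} has a smooth model satisfying \pT.
\end{cor}

\begin{proof}
Combine Lemma~\ref{heavy}, Theorem~\ref{smallT} and Lemma~\ref{degeneration}.
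\end{proof}

\section{Smooth complete intersections in toric stacks}

In this section, we remove base loci, which are the source of non-convexity, and we prove the main theorems. A smooth complete intersection in a smooth projective toric DM stack $P$ is the zero locus of sections $f_1,\dots,f_c$ of arbitrary line bundles, assumed smooth of codimension $c$ as a stack.

\subsection{Base loci}

\begin{lem}\label{base}
Let $X\subset P$ be a smooth complete intersection of general members of linear systems spanned by monomials. There is a sequence of blow-ups of $P$ along closed toric strata, after which the transformed linear systems have no base points, with the following properties. Each blow-up, with center $S$, replaces $X$ by $\Bl_{X\cap S}X$. Moreover, $X\cap S$ is empty, or it is a smooth complete intersection in $S$ of general members of monomial linear systems. If $c=1$, then $S\subset X$.
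\end{lem}

\begin{proof}
For $x\in X$, let $I(x)$ be the set of $l$ such that $x$ is a base point of the $l$-th system. Let $I\neq\emptyset$ be a set of this form with maximal cardinality. Apply order reduction, with marking $1$, to the sum of the base ideals indexed by $I$; see \cite[Chapter~3]{Kol}. This procedure blows up smooth centers contained in the common base locus of these systems, and divides each of them by the exceptional divisor, until the common base locus is empty. It commutes with smooth morphisms. So it applies to stacks, and its centers are disjoint unions of toric strata. We pull back the other systems.

Along this procedure, the set attached to a point is contained in the set attached to its image. If $S$ is a center and $x\in X\cap S$, we therefore have $I(x)=I$. The $f_l$ with $l\in I$ vanish on $S$ and have independent differentials at $x$. By Bertini's theorem, the other $f_l$ cut $S$ transversally at $x$. Thus all the $f_l$ are part of a local coordinate system, in which $S$ is defined by the $f_l$ with $l\in I$ and by some coordinates that are not among the $f_l$. It follows that $X\cap S$ is as stated, and that the transformed equations define $\Bl_{X\cap S}X$.

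At the end, $I$ no longer occurs, and every set that occurs is contained in an old one. After finitely many repetitions, all base loci are disjoint from $X$. We resolve them in the same way, which does not change $X$.
\end{proof}

\subsection{Hodge--Gromov--Witten theory for complete intersections}

\begin{thm}[Hodge--Gromov--Witten theory of toric complete intersections]\label{main}
Let $X$ be a smooth complete intersection in a smooth projective toric DM stack $P$. Fix $g,n$ with $2g-2+n>0$, a class $\beta\in H_2(P)$, integers $d_i\geq0$, and ambient classes $\gamma_i\in H^*(IP)$. Then the push-forward to $\Mbar_{g,n}$ of
\[
\lambda_g\prod_{i=1}^n\psi_i^{d_i}\,\ev_i^*(\gamma_i)\cap\big[\Mbar_{g,n}(X,\beta)\big]^{\vir}
\]
is tautological in $H^*(\Mbar_{g,n})$. Here we sum over the curve classes of $X$ with image $\beta$.

Moreover, finitely many applications of localization and of \eqref{recursion} express this class through degree zero classes and the classes of the complete intersections of Corollary~\ref{smallci}.
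\end{thm}

\begin{proof}
We first show that every polytope $\Delta$ satisfies \pH, by induction on its dimension. If $\hc(\Delta)\geq2$, this is Theorem~\ref{HQL}. If $\hc(\Delta)<2$, Corollary~\ref{smallci} gives a smooth model satisfying \pT, hence \pH, and we apply Proposition~\ref{invariance}.

Next, we show that a general complete intersection as in Lemma~\ref{base} satisfies \pH, by induction on $\dim P$. The last term of the sequence of blow-ups is cut out by base-point-free monomial systems. It deforms to a model of the Cayley polytope of their Newton polytopes, and by \eqref{ambient} the two have the same invariant classes. So it satisfies \pH. The centers satisfy \pH{} by induction, and we descend the sequence with Proposition~\ref{modif}(1).

The given $X$ deforms to the general complete intersection for the same line bundles, and ambient classes are invariant. This proves the first assertion. The second one records the proof, in which every step other than Corollary~\ref{smallci} is one of the reductions of Section~\ref{secmaster}.
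\end{proof}

\begin{cor}
For all weights $w_1,\dots,w_N$ and every smooth hypersurface $X\subset\PP(w_1,\dots,w_N)$, the Hodge--Gromov--Witten classes of $X$ with ambient insertions are tautological in cohomology, in every genus. \qed
\end{cor}

\subsection{Removing the Hodge class}

\begin{thm}\label{noHodge}
Let $X$ be a smooth hypersurface in a smooth projective toric DM stack, and let $\Delta$ be the Newton polytope of its complete linear system. Assume one of the following:
\begin{enumerate}
\item $\Delta$ has a regular triangulation into small simplices, for instance a unimodular one;
\item $\dim\Delta\leq3$;
\item $\dim\Delta=4$, and $\Delta$ has a lattice point in its relative interior.
\end{enumerate}
Then all Gromov--Witten classes of $X$, with arbitrary insertions, are tautological in cohomology.
\end{thm}

\begin{proof}
For a hypersurface, the centers in Lemma~\ref{base} are toric. By Proposition~\ref{modif}(1), it is enough to show that $\Delta$ satisfies \pT.

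In case (1), we refine the triangulation so that it uses all lattice points; its simplices stay small. The hypothesis passes to faces, and we conclude by induction, using Theorem~\ref{smallT}, Lemma~\ref{degeneration} and Proposition~\ref{invariance}.

Case (2) follows, because empty simplices of dimension at most $3$ are small. Indeed, those of dimension at most $2$ are unimodular. For a tetrahedron, White's theorem gives $e_1+e_2,\,e_3+e_4\in\Lambda$, so $\hc\leq0$.

In case (3), the proper faces satisfy \pT, and the interior point gives $\mu(\Delta)=1$ by \eqref{dual}. Let $Y$ be a smooth model of the spanning system with $c=1$. It is a connected threefold with $H^1(Y)=0$, by Kawamata--Viehweg vanishing. We induct on the degree. By Proposition~\ref{negative}, we may assume $D_i\cdot\beta\geq0$ for all $i$. Then \eqref{c1} gives $c_1(Y)\cdot\beta\leq0$, so the virtual dimension is at most $n$. By Lemma~\ref{standard}(1) and the unit axiom, we may assume that there are no descendants and that all insertions have real degree at least $2$. (The spaces $\Mbar_{0,3}$ and $\Mbar_{1,1}$, where a unit cannot be removed, have only tautological classes.) The class then has dimension at most zero, so it is tautological. We conclude by Proposition~\ref{invariance}.
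\end{proof}

\begin{rem}
For smooth varieties and unimodular triangulations, case (1) is \cite[Corollary~D]{MR}. Case (2) includes every surface that is a smooth hypersurface in a weighted projective space.
\end{rem}

\end{document}
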